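\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ED}{\mathrm{EDdegree}_F}
\newcommand{\Det}{\mathrm{Det}}

\begin{document}

\title[Degrees and ED degrees of Segre products: short proofs]{Short proofs of the asymptotics of degrees and ED degrees of Segre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

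\begin{abstract}
Ottaviani, Sodomaco and Ventura proved three theorems on Segre products whose factors grow in dimension. We give a short proof of each.

The asymptotic degree of the hypercubical hyperdeterminant comes from a M\"obius substitution in its generating function. The stabilization of the Euclidean Distance degree (ED degree) of $X\times\PP^m$ comes from eliminating the second factor, and holds for every projective variety $X$.

Lastly, the stabilization of the degree of $(X\times Q_n)^\vee$, for a smooth quadric $Q_n$, comes from a product formula for polar degrees. This formula is bilinear, so it only needs to be checked on projective spaces, where it gives the degree of the determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety. The degree of its dual variety counts the tangent hyperplanes in a general pencil, provided that the dual is a hypersurface. Its {\it ED degree} \cite{DHOST} counts the critical points of the distance from a general point. Ottaviani, Sodomaco and Ventura \cite{OSV} studied these numbers for Segre products with growing factors, and their introduction singles out three theorems.

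The purpose of this note is to prove all three, in full, by simpler means. No result of \cite{OSV} is used. Apart from textbook material we quote two classical formulas, which are also starting points of \cite{OSV}: the generating function of Gelfand, Kapranov and Zelevinsky (Theorem \ref{thm: GKZ}) and Piene's formula for polar degrees (Theorem \ref{thm: Piene}).

The first theorem concerns hyperdeterminants.

\begin{theorem*}[{\bf Theorem \ref{thm: asymptotics}}; {\cite[Theorem 3.8]{OSV}}]
Fix $d\ge3$. As $n\to+\infty$, the hyperdeterminant of format $(n+1)^{\times d}$ has degree
\[
N(n{\bf 1}^d)=\frac{(d-1)^{2d-2}}{[2\pi(d-2)]^{\frac{d-1}{2}}\,d^{\frac{3d-6}{2}}}\cdot\frac{(d-1)^{dn}}{n^{\frac{d-3}{2}}}\left[1+O\left(\frac1n\right)\right].
\]
\end{theorem*}

The proof in \cite{OSV} applies a general theorem of Raichev and Wilson \cite{RW}. Its hypotheses and constants are handled through binomial sums, two further propositions of \cite{RW}, and Pantone's proofs \cite{Pan} that a certain point is strictly minimal and isolated. Here all of this is replaced by the substitution $u=x/(1+x)$, which makes the relevant poles lie on the hyperplane $\sum u_j=1$. The global estimate then says that a disc touches a half-plane in one point, and the Hessian is read off from a Taylor series in one variable. The general plan, to remove one variable and apply Laplace's method, is the standard one \cite{PW}, and the radius of integration is Pantone's. See \cite{Vid} for related asymptotics.

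The second theorem concerns the ED degree for the Frobenius inner product.

\begin{theorem*}[{\bf Theorems \ref{thm: location} and \ref{thm: ED}}; {\cite[Theorem 4.13, Corollary 4.14]{OSV}}]
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_d}\subset\PP(V)$ have dimension $N$, and let $L\subset W$ be vector spaces of dimensions $N+1\le m+1$. If $t\in V\otimes L$ has non-zero hyperdeterminant, then $X\times\PP(L)$ contains every critical point of $t$ on $X\times\PP(W)$. Furthermore,
\[
\ED(X\times\PP^m)=\ED(X\times\PP^N)\quad\forall\,m\ge N\,.
\]
\end{theorem*}

For Segre varieties the equality was first read off from the formula of Friedland and Ottaviani \cite{FO}, and this remains the quickest route if that formula is taken for granted. In \cite{OSV} it is explained by specializing the tensor. Our proof needs neither the formula nor a specialization, although we borrow from \cite{FO} the idea of counting with a vector bundle. As one does for matrices, we pass from $t$ to $t^Tt$, whose size does not depend on $m$. This leads to a Rayleigh quotient on $X$, an object studied in \cite{BFHP,SSW}. The argument works for any $X$, a generality reached in \cite[Proposition 5.12]{OSV} only under a conjecture.

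The third theorem concerns products with a quadric. We write $\delta_i$ for the polar degrees.

\begin{theorem*}[{\bf Corollary \ref{cor: quadric}}; cf.\ {\cite[Corollary 5.6]{OSV}}]
If $X$ is an $m$-dimensional projective variety and $Q_n\subset\PP^{n+1}$ is a smooth quadric with $n\ge m$, then $(X\times Q_n)^\vee$ is a hypersurface of degree $2\sum_{i=0}^m(i+1)\,\delta_i(X)$, regardless of $n$.
\end{theorem*}

In \cite{OSV} the independence of $n$ takes several pages of binomial identities, some of them proved by computer. We deduce it from the formula
\[
\delta_0(X\times Y)=\sum_{i\ge0}(i+1)\,\delta_i(X)\,\delta_i(Y)\,,
\]
whose proof involves no summation identity. The formula also gives the version for hypersurfaces of any degree \cite[Theorem 5.4]{OSV}, and it shows that the non-defectivity assumed in \cite[Corollary 5.6]{OSV} is automatic. When $Y$ is a projective space, it is known from the Cayley trick \cite{WZ,Koh}; we know no reference for the general case. Using linear spaces as a basis is an old device in the theory of conormal varieties, see \cite{FKM,Alu}.

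Notation is set in \S\ref{sec: prelim}. The three theorems are proved in \S\ref{sec: hyper}, \S\ref{sec: ED} and \S\ref{sec: dual}, which may be read in any order.

\section{Preliminaries}\label{sec: prelim}

Varieties are complex and irreducible, unless stated otherwise. For $X\subset\PP(V)$ and a non-zero vector $x\in V$, we write $x\in X$ when $[x]$ lies on $X$. If this point is smooth, $T_x\subset V$ denotes the tangent space at $x$ to the affine cone. It has dimension $\dim(X)+1$ and contains $x$.

\begin{definition}[{\bf Segre products}]
The {\it Segre product} of $X\subset\PP(V)$ and $Y\subset\PP(W)$ is the variety $X\times Y\subset\PP(V\otimes W)$ of all $x\otimes y$ with $x\in X$ and $y\in Y$. Its hyperplane class is the sum of those of the factors, and $T_{x\otimes y}=T_x\otimes y+x\otimes T_y$.
\end{definition}

\begin{definition}[{\bf Dual varieties and hyperdeterminants}]
The linear forms that vanish on $T_x$ for some smooth $x\in X$ are dense in a variety $X^\vee\subset\PP(V^*)$, the {\it dual} of $X$. If $(\PP^{n_1}\times\cdots\times\PP^{n_d})^\vee$ is a hypersurface, its equation $\Det$ is the {\it hyperdeterminant} of format $(n_1+1)\times\cdots\times(n_d+1)$, and $N(n_1,\ldots,n_d)$ is its degree. Otherwise we set $N(n_1,\ldots,n_d)=0$. We abbreviate $(n,\ldots,n)$ to $n{\bf 1}^d$.
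\end{definition}

\section{Asymptotics of the degree of the hypercubical hyperdeterminant}\label{sec: hyper}

In this section $e_i$ is the elementary symmetric polynomial of degree $i$ in $x_1,\ldots,x_d$.

\begin{theorem}[{\cite[Chapter 14, Theorem 2.4]{GKZ}}]\label{thm: GKZ}
The number $N(n_1,\ldots,n_d)$ is the coefficient of $x_1^{n_1}\cdots x_d^{n_d}$ in $H^{-2}$, where $H=\sum_{i=0}^d(1-i)e_i$.
\end{theorem}

\begin{theorem}\label{thm: asymptotics}
For fixed $d\ge3$ and $n\to+\infty$,
\[
N(n{\bf 1}^d)=\frac{(d-1)^{2d-2}}{[2\pi(d-2)]^{\frac{d-1}{2}}\,d^{\frac{3d-6}{2}}}\cdot\frac{(d-1)^{dn}}{n^{\frac{d-3}{2}}}\left[1+O\left(\frac1n\right)\right].
\]
\end{theorem}

\begin{proof}
Define the following functions of $x_1,\ldots,x_{d-1}$:
\[
u_j\coloneqq\frac{x_j}{1+x_j}\quad(j<d),\qquad u_d\coloneqq1-\sum_{j<d}u_j,\qquad \rho\coloneqq\frac{1-u_d}{u_d},\qquad A\coloneqq\Big[u_d\prod_{j<d}(1+x_j)\Big]^{-2}.
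\]
Applying $1-\sum_jx_j\partial_j$ to $\sum_ie_i=\prod_j(1+x_j)$ gives $H=\big(u_d-\frac{x_d}{1+x_d}\big)\prod_{j\le d}(1+x_j)$. Hence $H^{-2}=A\,(1-\rho x_d)^{-2}$, and the coefficient of $x_d^n$ in $H^{-2}$ is $(n+1)A\rho^n$.

\smallskip
\noindent{\bf The global bound.} Let $c\coloneqq\frac1{d-1}<1$. The M\"obius map $x\mapsto\frac{x}{1+x}$, with inverse $u\mapsto\frac{u}{1-u}$, sends the disc $|x|\le c$ onto the disc $D$ with diameter $[-\frac1{d-2},\frac1d]$. So on the polydisc $|x_1|,\ldots,|x_{d-1}|\le c$ we have $\operatorname{Re}u_j\le\frac1d$ for $j<d$. Therefore $\operatorname{Re}u_d\ge\frac1d$, with equality only at $(c,\ldots,c)$. It follows that $A$ and $\rho$ have no pole on the polydisc. It also follows that, away from $(c,\ldots,c)$, we have $u_d\notin D$, which means $|c\rho|<1$. Cauchy's formula with $x_j=ce^{i\theta_j}$ gives
\begin{equation}\label{eq: Cauchy}
N(n{\bf 1}^d)=\frac{(n+1)\,c^{-dn}}{(2\pi)^{d-1}}\int_{[-\pi,\pi]^{d-1}}A\,\Phi^n\,d\theta\,,\qquad
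\Phi\coloneqq c\rho\prod_{j<d}e^{-i\theta_j}=\prod_{j=1}^d\frac{c\,(1-u_j)}{u_j}\,,
\end{equation}
where $\Phi(0)=1$ and $|\Phi(\theta)|<1$ for $\theta\ne0$.

\smallskip
\noindent{\bf The expansion at $\theta=0$.} Write $u_j=(1+y_j)/d$, so that $y_1+\cdots+y_d=0$. The $j$-th factor of the last product in \eqref{eq: Cauchy} has logarithm
\begin{equation}\label{eq: log}
\log\frac{1-cy_j}{1+y_j}=-(1+c)\,y_j+\frac{1-c^2}{2}\,y_j^2+O(|y_j|^3)\,.
\end{equation}
For $j<d$ this equals $-i\theta_j$, whence $y_j=\frac{i\theta_j}{1+c}+O(|\theta|^2)$. When we add \eqref{eq: log} over all $j\le d$ the linear terms cancel, and we get $\log\Phi=-G+R$ with $R=O(|\theta|^3)$ and
\[
G\coloneqq\frac12\cdot\frac{1-c}{1+c}\left[\theta_1^2+\cdots+\theta_{d-1}^2+(\theta_1+\cdots+\theta_{d-1})^2\right].
\]
The form in brackets has eigenvalues $1,\ldots,1,d$. So the Hessian determinant $\Delta$ of $G$ and the value $A_0$ of $A$ at $\theta=0$ are
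\begin{equation}\label{eq: constants}
\Delta=d\left(\frac{1-c}{1+c}\right)^{d-1}=\frac{(d-2)^{d-1}}{d^{d-2}}\,,\qquad A_0=\frac{d^2}{(1+c)^{2d-2}}=\frac{(d-1)^{2d-2}}{d^{2d-4}}\,.
\end{equation}

\smallskip
\noindent{\bf The Gaussian integral.} Choose a small ball centered at $0$ on which $|R|\le G/2$. Its complement contributes an exponentially small amount to the integral in \eqref{eq: Cauchy}. Let $A_1$ be the linear term of $A$ and $R_3$ the cubic term of $R$. Since $|e^z-1-z|\le|z|^2e^{|z|}$, on the ball we have
\[
A\,\Phi^n=(A_0+A_1+nA_0R_3)\,e^{-nG}+O\left((|\theta|^2+n|\theta|^4+n^2|\theta|^6)\,e^{-nG/2}\right).
\]
The terms with $A_1$ and $R_3$ are odd, so they integrate to zero. Rescaling $\theta$ by $\sqrt n$, we obtain
\[
\int_{[-\pi,\pi]^{d-1}}A\,\Phi^n\,d\theta=\left(\frac{2\pi}{n}\right)^{\frac{d-1}{2}}\left[\frac{A_0}{\sqrt\Delta}+O\left(\frac1n\right)\right].
\]
Together with \eqref{eq: Cauchy} and \eqref{eq: constants}, this is the statement.
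\end{proof}

\section{Stabilization of the ED degree of a product with a projective space}\label{sec: ED}

Let $V$ and $W$ be complexifications of real Euclidean spaces, with $\dim(W)=m+1$, and write $q$ for both bilinear inner products. Tensor products carry the {\it Frobenius inner product}, determined by $q(v\otimes w,v'\otimes w')=q(v,v')\,q(w,w')$. Identifying $V$ with $V^*$ through $q$, we regard a tensor $t\in V\otimes W$ as a linear map $t\colon V\to W$. Let $X\subset\PP(V)$ be smooth of dimension $N$.

\begin{definition}[{\bf ED degree}]
A point $x\otimes z\ne0$ of the cone over $X\times\PP(W)$ is a {\it critical point} of $t$ if $t-x\otimes z$ is orthogonal to $x\otimes W+T_x\otimes z$, that is,
\begin{equation}\label{eq: critical}
t(x)=q(x,x)\,z\,,\qquad q(z,t(v))=q(z,z)\,q(x,v)\quad\forall\,v\in T_x\,.
\end{equation}
The number of critical points of a general $t$ is $\ED(X\times\PP^m)$.
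\end{definition}

In \cite{OSV}, singular vector tuples are also called critical points. They satisfy $t(x)=\sigma z$ with $\sigma$ possibly zero. The next proof uses only that $t(x)\in\C z$, so it covers both notions.

\begin{theorem}\label{thm: location}
Let $X=\PP(V_1)\times\cdots\times\PP(V_d)$ and $V=V_1\otimes\cdots\otimes V_d$, and let $L\subset W$ have dimension $N+1$. If $t\in V\otimes L$ and $\Det(t)\ne0$, then $X\times\PP(L)$ contains every critical point of $t$ on $X\times\PP(W)$.
\end{theorem}

\begin{proof}
Suppose that $t(x)=0$ for some $x\in X$. Then $\dim t(T_x)\le N$, so a non-zero $\zeta\in L^*$ vanishes on $t(T_x)$. As a linear form on $V\otimes L^*$, the tensor $t$ then vanishes on $T_x\otimes\zeta+x\otimes L^*$, contradicting $\Det(t)\ne0$. Thus at a critical point $t(x)$ is a non-zero vector of $L\cap\C z$, and so $z\in L$.
\end{proof}

\begin{theorem}\label{thm: ED}
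For every smooth $X\subset\PP(V)$ of dimension $N$, the number $\ED(X\times\PP^m)$ is the same for all $m\ge N$.
\end{theorem}

\begin{proof}
Let $J\to X$ be the vector bundle of rank $N+1$ with fibers $(x\otimes T_x)^*$. A bilinear form $g$ on $V$ restricts to a section $s_g$ of $J$. Over the open set where $q(x,x)\ne0$, the section $s_q$ spans a line subbundle. Let $Z^\circ$ be its total space, which is smooth of dimension $N+1$ or empty, and let $Z$ be the closure of $Z^\circ$ in $J$. We claim that $\ED(X\times\PP^m)$ is the intersection number of $Z$ with the zero section. This suffices, because $J$ and $Z$ do not involve $m$.

Since $m\ge N$, the maps $t$ whose kernel misses $X$ form a non-empty open set $U\subset V\otimes W$. For $t\in U$ put $g_t(v,v')\coloneqq q(t(v),t(v'))$. The first equation in \eqref{eq: critical} says that $q(x,x)\ne0$ and $z=t(x)/q(x,x)$. The second then says that $g_t(x,\cdot)$ is a multiple of $q(x,\cdot)$ on $T_x$, the factor being necessarily $g_t(x,x)/q(x,x)$. So the critical points of $t$ correspond bijectively to the points where $s_{g_t}$ meets $Z^\circ$.

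The map $F\colon U\times X\to J$, $(t,[x])\mapsto s_{g_t}([x])$, is a submersion. It is enough to check this with $x$ fixed. Choose $w\in W$ with $q(t(x),w)=1$. For $\varphi\in V^*$, the derivative of $t\mapsto g_t(x,\cdot)$ in the direction $\varphi(\cdot)\,w$ is
\[
\varphi+\varphi(x)\,q(w,t(\cdot))\,.
\]
This linear form takes the value $2\varphi(x)$ at $x$, so it is zero only if $\varphi=0$. As $\varphi$ varies it therefore runs through all of $V^*$, and its restriction runs through all of $T_x^*$.

Consequently $F^{-1}(Z\setminus Z^\circ)$ has codimension at least $N+1$ in $U\times X$ and does not dominate $U$, while $F^{-1}(Z^\circ)$ is smooth. By generic smoothness of $F^{-1}(Z^\circ)\to U$, for general $t$ the section $s_{g_t}$ meets $Z$ only in $Z^\circ$, and transversally. The number of critical points is thus the intersection number of $Z$ with $s_{g_t}$. All sections of a vector bundle give the same intersection number \cite[Corollary 6.5]{Ful}, which proves the claim.
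\end{proof}

\begin{remark}[{\bf Singular varieties}]
Theorem \ref{thm: ED} also holds for singular $X$, where critical points are counted over the smooth locus $X_{\mathrm{sm}}$. Replace $X$ by a resolution of its Nash blow-up which is an isomorphism over $X_{\mathrm{sm}}$. There the spaces $\C x\subset T_x\subset V$ extend to vector bundles. Take $Z^\circ$ over the points of $X_{\mathrm{sm}}$ with $q(x,x)\neq0$, and the rest of the proof is unchanged.
\end{remark}

\section{Stabilization of the degree of the dual of a product with a quadric}\label{sec: dual}

The invariants of this section are additive over components, so we allow reducible varieties of pure dimension, such as a quadric in $\PP^1$. Enlarging the ambient space if necessary, we assume that each variety is a proper subvariety of it.

\begin{definition}[{\bf Polar degrees}]
Let $X\subset\PP^r$ have dimension $m$. Its {\it conormal variety} $\mathcal N_X\subset\PP^r\times(\PP^r)^*$ is the closure of the set of pairs formed by a smooth point of $X$ and a hyperplane tangent there. If $h$ and $h'$ are the two hyperplane classes, the {\it polar degrees} of $X$ are $\delta_i(X)\coloneqq\int_{\mathcal N_X}h^i(h')^{r-1-i}$.
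\end{definition}

These numbers are non-negative, they vanish for $i>m$, and $\delta_m(X)=\deg(X)$. The dual $X^\vee$ is a hypersurface exactly when $\delta_0(X)\ne0$, and then $\deg(X^\vee)=\delta_0(X)$ by biduality \cite[Chapter 1]{GKZ}.

Let $\widetilde X$ be the Nash blow-up of $X$, and let $\Omega_X$ be the tautological bundle on $\widetilde X$ extending the cotangent bundle of $X_{\mathrm{sm}}$. For smooth $X$ we have $\widetilde X=X$. The signed degrees of the Chern--Mather classes of $X$ are
\[
\mu_k(X)\coloneqq\int_{\widetilde X}c(\Omega_X)\,h^k\qquad(k\ge0)\,.
\]
In particular $\mu_m(X)=\deg(X)$, and $\mu_k(X)=0$ for $k>m$. With this indexing, the dimension of $X$ does not appear in Piene's formula.

\begin{theorem}[{\cite[Theorem 3]{Pie}, see also \cite[Proposition 3.13]{Alu}}]\label{thm: Piene}
Every projective variety $X$ satisfies $\delta_i(X)=\sum_{k\ge0}\binom{k+1}{i+1}\mu_k(X)$ for all $i\ge0$.
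\end{theorem}

\begin{theorem}[{\bf Product formula}]\label{thm: product}
For all projective varieties $X$ and $Y$,
\begin{equation}\label{eq: product}
\delta_0(X\times Y)=\sum_{i\ge0}(i+1)\,\delta_i(X)\,\delta_i(Y)\,.
\end{equation}
\end{theorem}

\begin{proof}
The Nash blow-up of $X\times Y$ is $\widetilde X\times\widetilde Y$, with bundle $\Omega_X\oplus\Omega_Y$ and hyperplane class $h_X+h_Y$. Hence
\[
\mu_k(X\times Y)=\sum_{a+b=k}\binom ka\,\mu_a(X)\,\mu_b(Y)\,.
\]
By Theorem \ref{thm: Piene}, each side of \eqref{eq: product} is then a bilinear form in the sequences $\mu(X)$ and $\mu(Y)$, with coefficients that depend neither on the varieties nor on their dimensions. The last non-zero entry of $\mu(\PP^k)$ is $\mu_k=1$, so the sequences $\mu(\PP^0),\mu(\PP^1),\ldots$ are a basis of the space of finitely supported sequences. We may therefore assume that $X=\PP^k$ and $Y=\PP^l$.

The conormal variety of $\PP^k\subset\PP^r$ is $\PP^k\times\PP^{r-1-k}$, so $\delta_k(\PP^k)=1$ and the other polar degrees vanish. The right-hand side of \eqref{eq: product} is thus $k+1$ if $k=l$, and $0$ otherwise. The same is true of the left-hand side. If $k=0$ or $l=0$, this is the computation just made. Otherwise, $(\PP^k\times\PP^l)^\vee$ consists of the $(k+1)\times(l+1)$ matrices of non-maximal rank. They form a hypersurface only if $k=l$, and then its equation is the determinant, of degree $k+1$.
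\end{proof}

\begin{corollary}\label{cor: hypersurface}
Let $X$ have dimension $m$ and, for each $n\ge0$, let $Y_n\subset\PP^{n+1}$ be a smooth hypersurface of degree $e$. Then, with the convention $0^0=1$,
\begin{equation}\label{eq: hypersurface}
\delta_0(X\times Y_n)=e\sum_{i=0}^{\min(m,n)}(i+1)\,(e-1)^{n-i}\,\delta_i(X)\,.
\end{equation}
In particular, $\delta_0(X\times Y_n)=(e-1)^{n-m}\,\delta_0(X\times Y_m)$ whenever $n\ge m$.
\end{corollary}

\begin{proof}
The conormal variety of $Y_n$ is the graph of its Gauss map, a morphism given by forms of degree $e-1$. On it $h'=(e-1)h$, so $\delta_i(Y_n)=e\,(e-1)^{n-i}$ for $0\le i\le n$. Now apply \eqref{eq: product}.
\end{proof}

\begin{corollary}\label{cor: quadric}
Let $X$ have dimension $m$ and let $Q_n\subset\PP^{n+1}$ be a smooth quadric. For every $n\ge m$, the variety $(X\times Q_n)^\vee$ is a hypersurface of degree $2\sum_{i=0}^m(i+1)\,\delta_i(X)$.
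\end{corollary}

\begin{proof}
By \eqref{eq: hypersurface} with $e=2$, this number is $\delta_0(X\times Q_n)$. It is at least $2(m+1)\deg(X)>0$.
\end{proof}

\begin{example}
The quadric surface $X=\PP^1\times\PP^1$ has $\delta_0=\delta_1=\delta_2=2$. By \eqref{eq: hypersurface}, the degree of $(X\times Q_n)^\vee$ is $4$ for $n=0$, then $4+8=12$ for $n=1$, and $4+8+12=24$ for every $n\ge2$. These are the values found in \cite[Example 5.7]{OSV}.
\end{example}

\begin{thebibliography}{DHOST}

\bibitem[Alu]{Alu} P. Aluffi, {\it Projective duality and a Chern--Mather involution}, Trans. Amer. Math. Soc. {\bf 370} (2018), 1803--1822.

\bibitem[BFHP]{BFHP} V. Borovik, H. Friedman, S. Ho\c{s}ten and M. Pfeffer, {\it Numerical algebraic geometry for energy computations on tensor train varieties}, arXiv:2512.06939.

\bibitem[DHOST]{DHOST} J. Draisma, E. Horobe\c{t}, G. Ottaviani, B. Sturmfels and R. R. Thomas, {\it The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. {\bf 16} (2016), 99--149.

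\bibitem[FO]{FO} S. Friedland and G. Ottaviani, {\it The number of singular vector tuples and uniqueness of best rank-one approximation of tensors}, Found. Comput. Math. {\bf 14} (2014), 1209--1242.

\bibitem[Ful]{Ful} W. Fulton, {\it Intersection Theory}, second edition, Springer, 1998.

\bibitem[FKM]{FKM} W. Fulton, S. Kleiman and R. MacPherson, {\it About the enumeration of contacts}, in: Algebraic Geometry -- Open Problems, Lecture Notes in Math. {\bf 997}, Springer, 1983, 156--196.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, {\it Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[Koh]{Koh} K. Kohn, {\it Coisotropic hypersurfaces in Grassmannians}, J. Symbolic Comput. {\bf 103} (2021), 157--177.

\bibitem[OSV]{OSV} G. Ottaviani, L. Sodomaco and E. Ventura, {\it Asymptotics of degrees and ED degrees of Segre products}, Adv. in Appl. Math. {\bf 130} (2021), 102242. Statements are numbered as in arXiv:2008.11670.

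\bibitem[Pan]{Pan} J. Pantone, {\it The asymptotic number of simple singular vector tuples of a cubical tensor}, arXiv:1605.06099.

\bibitem[PW]{PW} R. Pemantle and M. C. Wilson, {\it Asymptotics of multivariate sequences I: smooth points of the singular variety}, J. Combin. Theory Ser. A {\bf 97} (2002), 129--161.

\bibitem[Pie]{Pie} R. Piene, {\it Cycles polaires et classes de Chern pour les vari\'et\'es projectives singuli\`eres}, in: Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours {\bf 37}, Hermann, 1988, 7--34.

\bibitem[RW]{RW} A. Raichev and M. C. Wilson, {\it Asymptotics of coefficients of multivariate generating functions: improvements for smooth points}, Electron. J. Combin. {\bf 15} (2008), R89.

\bibitem[SSW]{SSW} F. Salizzoni, L. Sodomaco and J. Weigert, {\it Nonlinear Rayleigh quotient optimization}, arXiv:2510.17760.

\bibitem[Vid]{Vid} R. Vidunas, {\it Counting derangements and Nash equilibria}, arXiv:1401.5400.

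\bibitem[WZ]{WZ} J. Weyman and A. Zelevinsky, {\it Multiplicative properties of projectively dual varieties}, Manuscripta Math. {\bf 82} (1994), 139--148.

\end{thebibliography}

\end{document}
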